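\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\dist}{\mathop{\rm dist}}

\title[Non-colliding Particles on an Arbitrary Graph]{Non-colliding
Particles with an Arbitrary\\ Graph of Collisions, and Gaussian Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ independent Gaussian processes, and require an arbitrary set of
pairs of them not to cross.  One way to meet the requirement is to
confine each process to its own deterministic tube.  We prove that this
is always optimal up to a fourth power and a doubling of the initial
separations, whatever the number of processes, their covariances, or the
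set of pairs.  For Brownian particles with any diffusion constants, we
deduce an explicit formula, correct up to universal constants, for the
logarithm of the probability of no collision, at all times and for all
starting points.  We find the survival exponent within a factor of four,
and asymptotically exactly when the particles come in large families.

The underlying result concerns convex sets.  If $K$ is cut out by convex
conditions which each involve at most $k$ blocks of coordinates, then
$kK$ contains a product set of Gaussian measure at least
$\gamma(K)^{k^2}$.
\end{abstract}
\maketitle

\section{Introduction}

Take $n$ independent Brownian particles on the line and a graph $G$ whose
vertices are the particles, and stop when two adjacent particles meet.
If $G$ is complete and the diffusion constants are equal, the system is
a Brownian motion in a Weyl chamber, and Grabiner~\cite{grabiner} showed
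by reflection that it survives to time $t$ with probability of order
$t^{-n(n-1)/4}$.  If edges are removed or diffusion constants are
changed, there is in general no reflection group.  We give a method
which needs no symmetry, and whose accuracy does not depend on $n$.

Orient the edges, writing $u\to v$ if particle $u$ must stay above
particle $v$.  Our first result does not use the Markov property.  Let
$X_1,\ldots,X_n$ be independent centered Gaussian processes with
continuous paths on a compact metric space $T$; their laws may differ.
For continuous functions $\eta_1,\ldots,\eta_n$, put
\[
 P(\eta)=\PP\{\eta_u+X_u\ge\eta_v+X_v\mbox{ on $T$ whenever }u\to v\}.
\]
A {\em system of tubes} is a family of deterministic functions $a_u,b_u$,
each continuous or identically infinite, with $a_u\ge b_v$ whenever
$u\to v$.  Let
\[
 \Theta(\eta)=\sup\prod_{u=1}^n
   \PP\{a_u\le\eta_u+X_u\le b_u\mbox{ on }T\},
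\]
the supremum being over all such systems.  Each factor involves only one
particle.

\begin{thm}\label{tubethm}
For every oriented graph, all such processes, and all $\eta$,
\[
 \Theta(\eta)\le P(\eta)\le\Theta(2\eta)^{1/4}.
\]
\end{thm}

In the next three theorems $T=[0,t]$ and $X_u=\sigma_uB_u$, where
$\sigma_u>0$ and the $B_u$ are standard Brownian motions.  The $\eta_u$
are constants with $\eta_u>\eta_v$ for $u\to v$, and we write
$P(\eta,t)$.  Brownian particles which meet cross immediately, so this is
the probability of no collision.

Let $\cD$ be the set of intervals $[i2^{-j}t,(i+1)2^{-j}t]$ with $j\ge1$
and $1\le i<2^j$.  Consider absolutely continuous paths $f_u$ with
$f_u(0)=\eta_u$ and $f_u\ge f_v$ for $u\to v$.  Let
\[
 g_u(s)=\min\{|f_u(s)-f_v(s)|: v\mbox{ is adjacent to }u\},
\]
and define
\[
 J(\eta,t)=\inf_f\sum_{u=1}^n\left[
   \int_0^t\frac{f_u'(s)^2}{\sigma_u^2}\,ds
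   +\sum_{Q\in\cD}\exp\left(-\frac{\min_Q g_u^2}{\sigma_u^2|Q|}\right)
   \right].
\]

\begin{thm}\label{actionthm}
There is a universal constant $C$ such that, for all $n$, $G$, $\sigma$,
$\eta$ and $t$,
\[
 C^{-1}J(C\eta,t)\le-\log P(\eta,t)\le C\,J(\eta/C,t).
\]
\end{thm}

As $t\to\infty$, the probability $P(\eta,t)$ is asymptotic to a constant
times $t^{-p/2}$ for some $p$ \cite{deblassie,BS}.  For an interval $I$,
let $\lambda(I)$ be the lowest Dirichlet eigenvalue of
$-\frac{d^2}{dx^2}+x\frac d{dx}$ on $I$.  Call intervals $I_1,\ldots,I_n$
{\em admissible} if $\inf I_u\ge\sup I_v$ whenever $u\to v$.

\begin{thm}\label{expthm}
Let $S$ be the infimum of $\sum_u\lambda(I_u/\sigma_u)$ over admissible
intervals.  Then $S/4\le p\le S$.
\end{thm}

Finding $S$ is a convex minimization in the $2n$ endpoints.  When the
particles come in large families, the factor of four disappears.

\begin{thm}\label{familythm}
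Fix $G$ and $\sigma$.  Replace each particle $u$ by $N_u$ copies, and
require all copies of $u$ to stay above all copies of $v$ when $u\to v$.
If $N_u/N\to w_u>0$ as $N\to\infty$, then the exponent $p_N$ of the new
system satisfies
\[
 \lim_{N\to\infty}\frac{p_N}N=\inf\sum_u w_u\lambda(I_u/\sigma_u),
\]
the infimum being over admissible intervals.
\end{thm}

Theorems \ref{tubethm} and~\ref{expthm} are cases of two general results,
Theorems \ref{mainthm} and~\ref{conethm}, on convex sets defined by local
conditions.  These also cover cones bounded by any set of root
hyperplanes of type $B_n$ or $D_n$, and particles with values in a space
of matrices.  We do not find the exact exponent for a general graph, and
we do not know the best constant in Theorem~\ref{expthm}; it lies between
2 and 4.

The determinant formulas of Karlin and McGregor~\cite{KM} and
Grabiner~\cite{grabiner} require identical particles and a full
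reflection group.  For a general cone, DeBlassie~\cite{deblassie} and
Ba\~nuelos and Smits~\cite{BS} express $p$ through an eigenvalue of a
spherical domain, and Denisov and Wachtel~\cite{DW} show that random
walks with enough moments have the same exponent.  These results do not
say how large the eigenvalue is when $n$ is large.

Particular graphs have been studied one at a time.  Fisher and
Gelfand~\cite{FG} treat three particles with unequal diffusion constants.
The star gives the capture problem of Bramson and Griffeath~\cite{BG},
with one lamb and $n$ lions.  Kesten~\cite{kesten} showed that its
exponent has order $\log n$, and Li and Shao~\cite{LS} found the
constant; for three lions, see the recent work of Biroli~\cite{biroli}.
Cardy and Katori~\cite{CK} study families of walkers, as in
Theorem~\ref{familythm}, by a renormalization group expansion.

Replacing the neighbors of a particle by fixed walls is an old
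approximation in physics, used by Gruber and Mullins~\cite{GM} for steps
on a crystal and by Helfrich~\cite{helfrich} for stacks of membranes.
Theorem~\ref{tubethm} bounds its error for all Gaussian curves and
surfaces at once.  A discrete precedent is the theorem of Kahn and
Kim~\cite{KK}, sharpened in~\cite{CFJJM}, that the logarithm of the
volume of an order polytope is comparable to that of the largest box
inside it.  Lacker, Mukherjee and Yeung~\cite{LMY} bound the error of
product approximations to log-concave measures in terms of mixed second
derivatives of the interaction, which are not available for hard
constraints.

Our main tool is Royen's Gaussian correlation inequality~\cite{royen},
which Nakamura and Tsuji~\cite{NT} extended to centered convex sets.  We
need a version with an exponential tilt, Lemma~\ref{sublemma}.  We do not
claim that lemma as new.  It is close to the entropic inequality
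of~\cite{minorants}, and the proof we include follows the
self-convolution method of~\cite{NT} and Mulgund~\cite{mulgund}; the
latter paper also centers sets by tilting.

Section 2 fixes notation and states the results we quote.  In section 3
we prove the decoupling inequality and Theorem~\ref{tubethm}, and in
section 4 we prove Theorem~\ref{actionthm}.  Section 5 treats the
exponents.  Section 6 applies the results to graph colorings, pursuit,
and random matrices.

\section{Definitions}

Let $E=E_1\oplus\cdots\oplus E_n$ be an orthogonal sum of Euclidean
spaces, and write $x=\sum x_u$ with $x_u\in E_u$.  On any Euclidean
space, $\gamma$ is the standard Gaussian measure.  The letters $c$ and
$C$ denote positive universal constants which may change from line to
line, and $\asymp$ means equality up to such constants.

A set $K\subset E$ is {\em $k$-local} if $K=\bigcap_eK_e$, where $e$ runs
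over subsets of $\{1,\ldots,n\}$ with at most $k$ elements, $K_e$ is
closed and convex, and membership of $x$ in $K_e$ depends only on
$(x_u)_{u\in e}$.

For a closed convex set $A$ with $0$ in its interior, define
\[
 h(A)=-\log\,\inf_\xi\int_Ae^{(\xi,x)}\,d\gamma(x).
\]
The integral is strictly convex in $\xi$ and tends to infinity with
$|\xi|$.  The infimum is therefore attained at a unique $\xi_A$,
characterized by the property that $1_Ae^{(\xi_A,x)}d\gamma$ has mean
zero.  For a subset of a subspace, $h$ is computed in that subspace.  It
is immediate that $h$ is non-negative, that it decreases as $A$ grows,
that it is additive over products, and that $h(-A)=h(A)$.  If $A=-A$,
then $h(A)=-\log\gamma(A)$.

For a function $\phi$ on $E$, put
\[
 \cE_u(\phi)=\int\Bigl[|\nabla_u\phi|^2+
   \Bigl(\frac{|x_u|^2}4-\frac{\dim E_u}2\Bigr)\phi^2\Bigr]dx,
 \qquad \cE=\sum_u\cE_u.
\]
Each $\cE_u$ is non-negative, since it equals
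$\int|\nabla_u\phi+x_u\phi/2|^2$.  For a convex set $A$ in any Euclidean
space, $\lambda(A)$ is the infimum of $\cE(\phi)$ over $\phi\in H^1$ which
vanish outside $A$ and have $\int\phi^2=1$.  The substitution
$\phi=e^{-|x|^2/4}F$ shows that this is the lowest Dirichlet eigenvalue
of $-\Delta+x\cdot\nabla$, as in the introduction.

We use the following known results.  In the first two, $\mu$ is any
centered Gaussian measure.

\begin{itemize}
\item Royen~\cite{royen}: $\mu(A\cap B)\ge\mu(A)\mu(B)$ for symmetric
convex $A$ and $B$.  By integrating over level sets,
$\int fg\,d\mu\ge\int f\,d\mu\int g\,d\mu$ for even log-concave $f$ and
$g$.  By taking limits, the inequality applies to countably many events
for a Gaussian process, each a countable intersection of symmetric slabs.

\item Anderson~\cite{anderson}: $\mu(A+a)\le\mu(A)$ for symmetric convex
$A$.

\item Pr\'ekopa (see~\cite{BL}): marginals of log-concave functions are
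log-concave.

\item Brascamp and Lieb~\cite[Section 6]{BL}: the lowest Dirichlet
eigenvalue of a Schr\"odinger operator with a convex potential is convex
under Minkowski combinations of domains.  In particular,
$\lambda(sA+(1-s)B)\le s\lambda(A)+(1-s)\lambda(B)$ for $0<s<1$.
\end{itemize}

\section{The decoupling inequality}

\begin{thm}\label{mainthm}
Let $K$ be $k$-local with $\gamma(K)>0$.  Let $m$ be the mean of $\gamma$
conditioned on $K$, and let $A_u=(K-m)\cap E_u$.  Then
\begin{equation}\label{sections}
 \frac{|m|^2}2+\frac1{k^2}\sum_uh(A_u)\le-\log\gamma(K).
\end{equation}
The product of the sets $km_u+A_u$ is contained in $kK$, and has Gaussian
measure at least $\gamma(K)^{k^2}$.
\end{thm}

Note that $m$ is an interior point of $K$, so that $h(K-m)$ and the
$h(A_u)$ are defined.  We need two lemmas about $h$.

\begin{lemma}\label{basiclemma}
Let $A$ be closed and convex with $0$ in its interior, and let $K$ and
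$m$ be as above.  Then

{\rm(a)} $-\log\gamma(A+a)\le|a|^2/2+h(A)$ for every vector $a$;

{\rm(b)} $-\log\gamma(K)=|m|^2/2+h(K-m)$;

{\rm(c)} $h(A\cap F)\le h(A)$ for every linear subspace $F$.
\end{lemma}

{\em Proof.}  Part (a) follows from the identity
\[
 \gamma(A+a)=e^{-|a|^2/2}\int_Ae^{-(a,x)}\,d\gamma(x).
\]
For $A=K-m$ and $a=m$, the measure being integrated has mean zero.  Thus
$\xi_A=-m$, and we have equality, which is (b).

For (c), fix $\xi\in F$, and for $y\in F^\perp$ put
$M(y)=\int_F1_A(x+y)e^{(\xi,x)}d\gamma(x)$.  This function is log-concave
and positive near $0$, so there is a $\zeta\in F^\perp$ with
$M(y)\le M(0)e^{(\zeta,y)}$ for all $y$.  Hence
\[
 e^{-h(A)}\le\int_Ae^{(\xi-\zeta,x)}\,d\gamma(x)
 =\int_{F^\perp}M(y)e^{-(\zeta,y)}\,d\gamma(y)\le M(0).
\]
The infimum of $M(0)$ over $\xi$ is $e^{-h(A\cap F)}$.\qed

\begin{lemma}\label{sublemma}
If $A$ and $B$ are closed and convex with $0$ in their interiors, then
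$h(A\cap B)\le h(A)+h(B)$.
\end{lemma}

{\em Proof.}  Let $f=1_Ae^{(\xi_A,x)+h(A)}$ and
$g=1_Be^{(\xi_B,x)+h(B)}$.  These are log-concave probability densities
with respect to $\gamma$, and they have mean zero.  It suffices to show
that
\[
 I(f,g,\zeta)=\int fg\,e^{(\zeta,x)}\,d\gamma(x)\ge1
 \qquad\mbox{for every }\zeta.
\]
The function $f_y(x)=f((y+x)/\sqrt2)f((y-x)/\sqrt2)$ is even and
log-concave in $x$.  Its integral $Uf(y)=\int f_y\,d\gamma$ is
log-concave in $y$, and is the density of $(Y+Y')/\sqrt2$ for independent
$Y,Y'$ of density $f$.  By the rotation invariance of
$\gamma\times\gamma$ and Royen's inequality,
\[
 I(f,g,\zeta)^2=\int e^{\sqrt2(\zeta,y)}
   \Bigl(\int f_yg_y\,d\gamma\Bigr)d\gamma(y)
 \ge I(Uf,Ug,\sqrt2\,\zeta).
\]
Iterating, and keeping only the unit ball in the last integral, we get
\[
 I(f,g,\zeta)^{2^j}\ge e^{-2^{j/2}|\zeta|}
   \int_{|x|\le1}U^jf\cdot U^jg\,d\gamma.
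\]
The central limit theorem holds in total variation for summands with a
density.  Thus $U^jf$ and $U^jg$ converge in $L^1(\gamma)$ to strictly
positive functions, and by Fatou's lemma the last integral has positive
lower limit.  Take $2^j$-th roots and let $j\to\infty$.\qed

\medskip
{\em Proof of Theorem~\ref{mainthm}.}  Let $L_e=K_e-m$.  Color the indices
$1,\ldots,n$ independently and uniformly with $k$ colors, and let $V_j$ be
the set of indices of color $j$.  For every index $u$ and color $j$, put
\[
 A_u^j=E_u\cap\bigcap\,\{L_e: u\in e,\
   (e\setminus\{u\})\cap V_j=\emptyset\}.
\]
A set $e\setminus\{u\}$ has at most $k-1$ elements, so it misses some
color.  Also $L_e\supset E_u$ if $u\notin e$.  Therefore
$A_u=\bigcap_jA_u^j$, and Lemma~\ref{sublemma} gives
\begin{equation}\label{colors}
 h(A_u)\le\sum_{j=1}^kh(A_u^j).
\end{equation}

Let $F_j=\bigoplus_{u\in V_j}E_u$.  If $x\in F_j$ and $e\cap V_j=\{u\}$,
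then $x\in L_e$ if and only if $x_u\in L_e$.  Thus $(K-m)\cap F_j$ is
contained in the product of the $A_u^j$ over $u\in V_j$.  By
Lemma~\ref{basiclemma}(c),
\[
 \sum_{u\in V_j}h(A_u^j)\le h((K-m)\cap F_j)\le h(K-m).
\]
The set $A_u^j$ does not depend on the color of $u$, so taking
expectations gives $\sum_u\EE h(A_u^j)\le k\,h(K-m)$.  Summing over $j$
and using~(\ref{colors}), we get $\sum_uh(A_u)\le k^2h(K-m)$.  With
Lemma~\ref{basiclemma}(b), this is~(\ref{sections}).

If $r_u\in A_u$ for all $u$, then for each $e$ the vector
$\frac1k\sum_{u\in e}r_u$ is a convex combination of $0$ and points of
$L_e$.  Hence $\frac1k\sum_ur_u\in K-m$, which proves the inclusion.
Finally, by Lemma~\ref{basiclemma}(a) and~(\ref{sections}),
\[
 -\sum_u\log\gamma(km_u+A_u)\le\frac{k^2|m|^2}2+\sum_uh(A_u)
 \le-k^2\log\gamma(K).\qed
\]

Both a power and a dilation are necessary.  Let
$K_r=\{x_1+\cdots+x_k\le r\}\subset\R^k$.  By the log-concavity of the
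normal distribution function $\Phi$, the largest product set in $DK_r$
has measure $\Phi(Dr/k)^k$, while $\gamma(K_r)=\Phi(r/\sqrt k)$.  The case
$r=0$ shows that the power is at least $k$, whatever the dilation.
Letting $r\to\infty$ shows that the dilation $D$ is at least $\sqrt k$,
whatever the power.

\medskip
{\em Proof of Theorem~\ref{tubethm}.}  The first inequality follows from
independence.  For the second we may assume $P(\eta)>0$.

Let $F\subset T$ be finite.  Let $Z_u$ be a standard Gaussian vector in a
space $E_u$ whose coordinates form an orthonormal basis of the span of
$\{X_u(s):s\in F\}$.  The constraints at the points of $F$ say that $Z$
lies in a 2-local set $K$, with $\gamma(K)\ge P(\eta)$.  With $m$ as in
Theorem~\ref{mainthm}, put
\[
 f_u(s)=\eta_u(s)+\EE[X_u(s)(Z_u,m_u)],\qquad s\in T.
\]
Then $f_u-\eta_u$ lies in the Cameron--Martin space of $X_u$, with norm
$\|f_u-\eta_u\|_u=|m_u|$.  Define
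\begin{equation}\label{tubes}
 a_u=f_u+\max_{v:\,u\to v}f_v,\qquad b_u=f_u+\min_{v:\,v\to u}f_v.
\end{equation}
This is a system of tubes, since $a_u\ge f_u+f_v\ge b_v$ for $u\to v$.
The event $Z_u\in A_u$ says that, on $F$, the function $f_u+X_u$ lies
between the maximum and the minimum in~(\ref{tubes}).  It follows that
$Z_u\in2m_u+A_u$ exactly when $a_u\le2\eta_u+X_u\le b_u$ on $F$.  By
Theorem~\ref{mainthm},
\begin{equation}\label{finitetubes}
 \prod_u\PP\{a_u\le2\eta_u+X_u\le b_u\mbox{ on }F\}\ge P(\eta)^4.
\end{equation}

We record a second consequence for use in the next section.  Define $g_u$
from $f$ as in the introduction.  Then $Z_u\in A_u\cap(-A_u)$ exactly when
$|X_u|\le g_u$ on $F$.  By Lemma~\ref{sublemma},
$-\log\gamma(A_u\cap(-A_u))\le2h(A_u)$, so (\ref{sections}) gives
\begin{equation}\label{symtubes}
 \frac12\sum_u\|f_u-\eta_u\|_u^2
 -\frac18\sum_u\log\PP\{|X_u|\le g_u\mbox{ on }F\}\le-\log P(\eta).
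\end{equation}

Now let $F$ increase to a countable dense set.  Closed Cameron--Martin
balls are compact in $C(T)$, so along a subsequence the functions $f_u$
converge uniformly, and the norms are lower semicontinuous.  The limits
satisfy $f_u\ge f_v$ on $T$ for $u\to v$.  For any fixed $F$ in the
sequence, (\ref{finitetubes}) and~(\ref{symtubes}) hold for the limit
functions if each tube is widened by $\epsilon$.  Letting $\epsilon\to0$
and then letting $F$ increase, we get both inequalities with $T$ in place
of $F$.  The first is the theorem.\qed

\section{An explicit formula for Brownian particles}

It remains to estimate the probability that one Brownian motion stays in
a tube of arbitrary width.  For a continuous $w\ge0$ on $[0,t]$ and
$Q\in\cD$, put $z_Q=\min_Qw/\sqrt{|Q|}$, and let
\[
 L(w)=-\log\PP\{|B|\le w\mbox{ on }[0,t]\},\qquad
 N(w)=\sum_{Q\in\cD}e^{-z_Q^2}.
\]

\begin{lemma}\label{onelemma}
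We have $L(5w)\le CN(w)$ and $N(Cw)\le CL(w)$.
\end{lemma}

{\em Proof.}  By scaling, take $t=1$.  Under inclusion, $\cD$ is a forest
of binary trees with roots $[2^{-j},2^{1-j}]$.  Let $\ell_Q$ be the left
endpoint of $Q$, and let $W$ denote a standard normal variable.

For the first inequality, assume $N(w)<\infty$.  Call $Q$ {\em narrow} if
$z_Q<1$.  There are $M\le eN(w)$ narrow intervals, and the parent of a
narrow interval is narrow.  Let $\mathcal A$ consist of the narrow
intervals and their children, so that $|\mathcal A|\le3M$.  For
$Q\in\mathcal A$, put $Y_Q=\lfloor B(\ell_Q)/\sqrt{|Q|}\rfloor$.  If $Q$ is
a root, then $Y_Q$ has the law of $\lfloor W\rfloor$.  If $Q$ has parent
$Q'$, then the integer $Y_Q-\lfloor\sqrt2\,Y_{Q'}\rfloor$ has absolute
value stochastically at most $3+|W|$, and thus has bounded Shannon
entropy.  The vector $(Y_Q)$ therefore has entropy at most $CM$, so one
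of its values has probability at least $e^{-CM}$.  That value confines
the vector $(B(\ell_Q))$ to a box.  Moving the box to the origin by
Anderson's inequality gives
\begin{equation}\label{endpoints}
 \PP\{|B(\ell_Q)|\le\sqrt{|Q|}\mbox{ for all }Q\in\mathcal A\}
 \ge e^{-CM}.
\end{equation}

The maximal intervals which are not narrow cover $(0,1]$, and each is a
root or belongs to $\mathcal A$.  For each of them, require that
\[
 \sup_Q|B|\le4z_Q\sqrt{|Q|}
 \quad\mbox{or}\quad
 \sup_Q|B-B(\ell_Q)|\le4z_Q\sqrt{|Q|},
\]
according as $Q$ is or is not a root.  Since $z_Q\ge1$, each requirement
fails with probability at most $2e^{-4z_Q^2}\le\frac12e^{-z_Q^2}$.  If all
of them hold along with the event in~(\ref{endpoints}), then $|B|\le5w$.
Royen's inequality now gives $L(5w)\le CM+N(w)$, as required.

For the second inequality, let $\psi(x)=-\log\PP\{|W|\le x\}$ and
$\psi_Q=\psi(12(z_Q+1))$.  Since $\psi_Q\ge ce^{-C^2z_Q^2}$, it suffices to
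bound $\sum\psi_Q$.  Divide the intervals $[i2^{-j},(i+1)2^{-j}]$ into 30
classes according to $j$ modulo 10 and $i$ modulo 3.  We will show that
$\sum\psi_Q\le4L(w)$ for every finite family within one class.

For each $j\ge1$ in the given residue class, let $\Gamma_j$ be a grid in
$[0,\infty)$ of mesh $2^{-j}$, with a uniformly random shift.  Let $s_Q$ be
a point at which $w$ attains its minimum on $Q$.  Retain an interval $Q$
of length $2^{-j}$ if $s_Q$ is at distance at least $|Q|/8$ from all the
$\Gamma_{j'}$ with $j'\le j$.  This fails with probability at most
$\sum_{j'\le j}2^{j'}|Q|/4\le1/2$.  We may thus fix the shifts so that the
retained intervals carry at least half of $\sum\psi_Q$.

For a retained $Q$ of length $2^{-j}$, let $e_Q$ be the first point of
$\Gamma_{j+10}$ to the right of $s_Q$.  Condition on the values of $B$ on
the grids $\Gamma_{j'}$ with $j'\le j$.  This determines $B(e_{Q'})$ for
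all longer retained $Q'$.  The points $e_Q$ belonging to intervals of
length $2^{-j}$ are separated by points of $\Gamma_j$, so the $B(e_Q)$ are
conditionally independent.  Each $e_Q$ is at distance at least $|Q|/16$
from $0$ and from the conditioning points, so the conditional variance of
$B(e_Q)$ is at least $|Q|/32$.  As $2\sqrt{32}<12$, we obtain
\[
 -\log\PP\{|B(e_Q)|\le2(z_Q+1)\sqrt{|Q|}\mbox{ for all retained }Q\}
 \ge\sum_{Q\ {\rm retained}}\psi_Q.
\]
This event contains the intersection of $\{|B|\le w\}$ with the events
\[
 D_Q=\{|B(e_Q)-B(s_Q)|\le(z_Q+1)\sqrt{|Q|}\}.
\]
Since $|e_Q-s_Q|\le2^{-10}|Q|$, we have
$-\log\PP(D_Q)\le\psi(32(z_Q+1))\le\psi_Q/2$.  By Royen's inequality,
$L(w)$ is at least half the sum of $\psi_Q$ over the retained intervals,
and hence at least a quarter of the whole sum.\qed

\medskip
{\em Proof of Theorem~\ref{actionthm}.}  Isolated vertices contribute
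nothing, so we discard them.  Here
$\|f_u-\eta_u\|_u^2=\int f_u'^2/\sigma_u^2$.

Take the paths $f$ which satisfy~(\ref{symtubes}) on $[0,t]$.  The paths
$Cf$ start at $C\eta$ and have gaps $Cg_u$.  By Lemma~\ref{onelemma},
\[
 J(C\eta,t)\le\sum_u\bigl[C^2\|f_u-\eta_u\|_u^2+CL(g_u/\sigma_u)\bigr],
\]
and by~(\ref{symtubes}) this is at most a universal multiple of
$-\log P(\eta,t)$.

Conversely, let $f$ be any family allowed in the definition of
$J(\eta/10,t)$.  If $|\eta_u+X_u-10f_u|\le5g_u$ for all $u$, then no two
adjacent particles cross.  The Cameron--Martin formula and Jensen's
inequality show that shifting a symmetric event by $q$ multiplies its
probability by at least $e^{-\|q\|^2/2}$.  Therefore
\[
 -\log P(\eta,t)\le\sum_u\Bigl[50\int_0^t\frac{f_u'^2}{\sigma_u^2}\,ds
   +L(5g_u/\sigma_u)\Bigr],
\]
and Lemma~\ref{onelemma} gives $-\log P(\eta,t)\le CJ(\eta/10,t)$.

Finally, $J(r\eta,t)$ is non-increasing in $r$, because adding a positive
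multiple of $\eta$ to $f$ widens all the gaps.  We may therefore use one
large constant throughout.\qed

\section{Asymptotics}

\subsection{The exponent of a local cone}

Let $K\subset E$ be a closed convex cone with non-empty interior.  It
carries a positive homogeneous harmonic function $H$ which vanishes on
its boundary.  If $H$ has degree $p$, then a standard Brownian motion
started inside $K$ remains there up to time $t$ with probability
asymptotic to a constant times $t^{-p/2}$ \cite{deblassie,BS}.  Since
$(-\Delta+x\cdot\nabla)H=pH$, we have $p=\lambda(K)$.

\begin{thm}\label{conethm}
Let $K$ be a $k$-local cone with non-empty interior, and let $S$ be the
infimum of $\sum_u\lambda(D_u)$ over convex sets $D_u\subset E_u$ whose
product lies in $K$.  Then $p\le S\le k^2p$.
\end{thm}

{\em Proof.}  The first inequality holds because $\lambda$ is additive
over products and decreases as the domain grows.

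Let $\Psi$ be the normalized minimizer of $\cE$ on $K$.  Put
$m=\int x\Psi^2$, $\phi(x)=\Psi(x+m)$, and $A_u=(K-m)\cap E_u$.  The
density $\phi^2$ has mean zero, so
\begin{equation}\label{split}
 p=\sum_u\Bigl(\cE_u(\phi)+\frac{|m_u|^2}4\Bigr).
\end{equation}
We claim that
\begin{equation}\label{window}
 \lambda(A_u+a)\le\cE_u(\phi)+\frac{|a|^2}4
 \qquad\mbox{for all }a\in E_u.
\end{equation}
For $y\in E_u^\perp$, let $K^y=\{x\in E_u:x+y\in K-m\}$.  Use
$x\mapsto\phi(x-a+y)$ as a test function on $K^y+a$, and integrate over
$y$.  The term linear in $a$ integrates to zero, and we get
\[
 \EE\,\lambda(K^Y+a)\le\cE_u(\phi)+\frac{|a|^2}4,
\]
where the law of $Y$ is the marginal of $\phi^2$ on $E_u^\perp$.  Since
$K^{sy+(1-s)y'}\supset sK^y+(1-s)K^{y'}$, the inequality of Brascamp and
Lieb shows that $\lambda(K^y+a)$ is convex in $y$.  As $\EE Y=0$ and
$K^0=A_u$, Jensen's inequality gives~(\ref{window}).

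As in Theorem~\ref{mainthm}, the product of the sets $A_u+km_u$ lies in
$kK=K$.  By (\ref{window}) and~(\ref{split}), the sum of their eigenvalues
is at most $k^2p$.\qed

\medskip
Theorem~\ref{expthm} is the case of the 2-local cone
$\{x:\sigma_ux_u\ge\sigma_vx_v\mbox{ for }u\to v\}$.  For two identical
particles $p=1$, while $S=2\lambda((0,\infty))=2$ by convexity and
symmetry.  Thus the constant 4 cannot be replaced by anything less
than~2.

The eigenvalue of an interval is easy to estimate.  We have
$\lambda(I)+\frac12\ge\pi^2/|I|^2+\dist(0,I)^2/4$.  For an upper bound,
use a sine function on a subinterval of length $\min(|I|,1)$ as close to
the origin as possible.  This gives
\begin{equation}\label{interval}
 1+\lambda(I)\asymp1+|I|^{-2}+\dist(0,I)^2,
\end{equation}
and therefore
\[
 n+p\asymp\inf\sum_u\Bigl(1+\frac{\sigma_u^2}{|I_u|^2}
   +\frac{\dist(0,I_u)^2}{\sigma_u^2}\Bigr),
\]
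the infimum being over admissible intervals.

\subsection{Large families}

We now prove Theorem~\ref{familythm}.  Let $S_w$ be the infimum in its
statement.  Confining all copies of $u$ to the same interval shows that
$\limsup p_N/N\le S_w$.

For the other direction, let $\Psi$ be the normalized minimizer on the
cone of the large system.  It is symmetric within each family.  Sample a
point from $\Psi^2$, single out one particle in each family, and let $Y$
be the positions of all the others.  Let $\phi_Y$ be the function
$\Psi(\cdot,Y)$ on $\R^n$, normalized in $L^2$.  By symmetry,
\[
 p_N=\sum_uN_u\,\EE\,\cE_u(\phi_Y).
\]
Let $D_u(Y)$ be the smallest interval containing the other $N_u-1$
coordinates of family $u$.  The intervals $\sigma_uD_u(Y)$ are admissible.
By exchangeability, the expected mass of $\phi_Y^2$ outside the box
$\prod D_u(Y)$ is at most $\sum2/N_u$, which tends to zero.

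Suppose that $p_N/N\le S_w-3\epsilon$ along a subsequence.  The energies
are non-negative, so by Markov's inequality the event
$\sum w_u\cE_u(\phi_Y)\le S_w-\epsilon$ has probability bounded away from
zero.  We can thus choose values of $Y$ in this event for which the mass
outside the box tends to zero.  The corresponding functions $\phi_Y$ are
bounded in $H^1$ and have bounded second moments.  After passing to a
subsequence, they converge in $L^2$ to some $\phi$, and the endpoints of
the intervals converge in $[-\infty,\infty]$.  The limit $\phi$ has norm
one and vanishes outside a box $\prod D_u$ for which the $\sigma_uD_u$ are
admissible.  By lower semicontinuity,
\[
 S_w\le\sum_uw_u\lambda(D_u)\le\sum_uw_u\cE_u(\phi)\le S_w-\epsilon,
\]
which is a contradiction.\qed

\section{Colorings, pursuit, and random matrices}

In this section all diffusion constants are 1.

\subsection{The best starting order}

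For an unoriented graph $G$, let $p(G)$ be the smallest exponent over all
starting orders.  The {\em chromatic sum} $\Sigma(G)$ is the least
possible sum of the colors in a proper coloring of $G$ by positive
integers.

\begin{cor}
For every graph on $n$ vertices, $n+p(G)\asymp\Sigma(G)$.
\end{cor}

For the complete graph both sides are exactly $n(n+1)/2$, by Grabiner's
theorem.

\medskip
{\em Proof.}  Given a coloring, order the particles by color, and give
those of color $j$ the interval $(\sqrt{j-1},\sqrt j)$.
By~(\ref{interval}), its eigenvalue is at most $Cj$.  Thus
$p(G)\le C\Sigma(G)$, and of course $n\le\Sigma(G)$.

Conversely, list the points of the sets $2^{-i}\Z\cap[-2^i,2^i]$ for
$i=0,1,2,\ldots$ in a single sequence.  By~(\ref{interval}), an open
interval $I$ contains one of the first $C(1+\lambda(I))$ points.  Given
admissible open intervals for any starting order, color $u$ with the
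index of the first point in $I_u$.  Adjacent vertices have disjoint
intervals, so this coloring is proper.  Hence
$\Sigma(G)\le C(n+S)\le C(n+4p)$.\qed

\subsection{Lambs and lions}

The inequality~(\ref{window}) can also give sharp constants.  The case
$\ell=1$ of the following is the theorem of Li and Shao~\cite{LS}.

\begin{cor}
Suppose that each of $\ell$ lambs must stay above each of $r$ lions.
Then $p\sim\frac\ell2\log(r/\ell)$ as $r/\ell\to\infty$, uniformly in
$\ell$.
\end{cor}

{\em Proof.}  Let $\rho=\sqrt{2\log(r/\ell)}$.  Put the lambs in
$(\rho+1,\rho+2)$, whose eigenvalue is at most $\pi^2+(\rho+2)^2/4$, and
the lions in $(-\infty,\rho+1)$.  The test function $\min(1,\rho+1-x)$ in
$L^2(\gamma)$ shows that the latter has eigenvalue at most
$Ce^{-\rho^2/2}=C\ell/r$.  Thus $p\le(1+o(1))\ell\rho^2/4$.

For the lower bound, note that by symmetry $m_u$ has the same value $b$
for every lamb.  For a lion, $A_u+m_u=(-\infty,b]$.  By (\ref{split}) and
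(\ref{window}) with $a=m_u$,
\[
 p\ge\ell b^2/4+r\lambda((-\infty,b)).
\]
If $F$ vanishes on $(b,\infty)$, then
$(\int F\,d\gamma)^2\le\Phi(b)\int F^2d\gamma$, so the Gaussian
Poincar\'e inequality gives $\lambda((-\infty,b))\ge1-\Phi(b)$.  Fix
$\epsilon\in(0,1)$.  If $b\le(1-\epsilon)\rho$, the second term is
eventually larger than $\ell\rho^2$.  Otherwise the first term is at least
$(1-\epsilon)^2\ell\rho^2/4$.\qed

\subsection{Ordered random matrices}

Give the space of $d\times d$ Hermitian matrices the Hilbert--Schmidt
norm.  Take $n$ independent standard Brownian motions $M_1,\ldots,M_n$ in
this space, and require each difference $M_u-M_{u+1}$ to remain positive
definite.  For $d=1$ this is the Weyl chamber of $A_{n-1}$.

\begin{cor}
For all $n\ge2$ and $d\ge1$, this system has $p\asymp n^2d^2$.
\end{cor}

{\em Proof.}  On functions of the eigenvalues, the Laplacian is conjugate
to the Laplacian of $\R^d$ by the Vandermonde determinant.  Thus the set
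of matrices with spectrum in an interval of length $w$ has lowest
Dirichlet eigenvalue $\pi^2(1^2+\cdots+d^2)/w^2\asymp d^3/w^2$.  Taking
$n$ consecutive such intervals next to the origin gives
$p\le Cn(d^3/w^2+dn^2w^2)$.  The choice $w^2=d/n$ gives the upper bound.

On the positive definite cone, the positive harmonic function is
$\prod x_i\prod_{i<j}(x_i+x_j)$ in the eigenvalues, of degree $d(d+1)/2$.
Keeping only the constraints on disjoint pairs gives $p\ge nd^2/6$.  This
settles $n<8$.

Let $n\ge8$.  By unitary invariance, $m_u$ is $b_u$ times the identity,
with $b_1>\cdots>b_n$.  By~(\ref{split}), $d\sum b_u^2\le4p$, so at least
$n/2$ consecutive $b_u$ lie in $[-\rho,\rho]$, where $\rho^2=8p/(nd)$.  For
$1<u<n$, the set $A_u$ consists of the matrices with spectrum in an
interval of length $b_{u-1}-b_{u+1}$.  At least $n/4$ of these lengths
have sum at most $4\rho$.  By~(\ref{window}) with $a=0$ and the convexity
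of $x^{-2}$,
\[
 4p\ge p+\frac{nd^2}2\ge\sum_{1<u<n}\frac{cd^3}{(b_{u-1}-b_{u+1})^2}
 \ge\frac{c\,n^3d^3}{\rho^2}\ge\frac{c\,n^4d^4}p.\qed
\]

\section{Open problems}

What is the best constant in Theorem~\ref{expthm}?  For the complete
graph with equal diffusion constants, the $n$ intervals cut out by the
zeros of the Hermite polynomial of degree $n-1$ each have eigenvalue
$n-1$, so $S\le2p$.  Does $S\le2p$ hold for every graph?

For two identically distributed processes, cutting at the midpoint gives
$\Theta(\sqrt2\,\eta)\ge P(\eta)^2$.  Is this true in the generality of
Theorem~\ref{tubethm}?  In Theorem~\ref{mainthm}, the best dilation lies
between $\sqrt k$ and $k$, and the best power between $k$ and $k^2$.

For a fixed number of particles, our exponents apply to random walks with
enough moments~\cite{DW}.  Is there a version of Theorem~\ref{tubethm}
for random walks whose constants do not depend on the number of walkers?

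\end{document}
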